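\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}[2]{\dot{\mathbb{B}}^{#1}_{#2,1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ddj}{\dot\Delta_j}
\newcommand{\ddJ}{\dot\Delta_J}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Optimal data and exponents for a partially dissipative system]
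{Optimal data and optimal exponents for a one-dimensional partially dissipative
system in hybrid Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35; 35L60; 76N10}
\keywords{Partially dissipative systems, critical regularity, large data,
critical threshold, ill-posedness}

\begin{abstract}
Crin-Barat and Danchin proved global estimates for the system
$\dt u+v\dx u+\dx v=0$, $\dt v+v\dx v+\dx u+\lambda v=0$ when the data are small,
with low frequencies in $\B{1/p}{p}$, $2\le p\le4$, and high frequencies in
$\B{3/2}{2}$. We replace the smallness condition and the condition on the exponents
by necessary and sufficient ones. With high frequencies in $\B{1+1/q}{q}$, the
result holds if and only if $p$ and $q$ are finite and $1/2\le p/q\le2$. In
particular, the bound $p\le4$ cannot be improved when $q=2$. For such exponents and
data of any size, the solution is global with finite dissipation norms if and only
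if $\sup(|u_0'|-v_0')<\lambda$. The proof relies on a change of independent
variables that turns the system into the linear telegraph equation.
\end{abstract}
\maketitle

\section*{Introduction}

A hyperbolic system of balance laws is called partially dissipative when its source
term damps only some of the unknowns. By the works of Shizuta and Kawashima
\cite{SK} and Yong \cite{Yong}, small smooth perturbations of an equilibrium still
give global solutions, provided that there is a suitable entropy and that the damped
and undamped components are sufficiently coupled. Xu and Kawashima \cite{XK} lowered
the required regularity to the critical space $\mathbb B^{d/2+1}_{2,1}$. Crin-Barat
and Danchin \cite{CBD1} then showed that the low frequencies, which behave
diffusively, may be measured in spaces that are not based on $L^2$. Their main
theorem concerns the model
$$\left\{\begin{aligned}
&\dt u+v\dx u+\dx v=0,\\
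&\dt v+v\dx v+\dx u+\lambda v=0,\\
&(u,v)|_{t=0}=(u_0,v_0),
\end{aligned}\right.\leqno(TM_\lambda)$$
posed on $\R^+\times\R$ with $\lambda>0$. This is also the isothermal Euler system
with friction, written for the density $e^u$ and the velocity $v$. According to
\cite[Theorem 1.1]{CBD1}, if $2\le p\le4$ and the data are small, with low
frequencies in $\B{1/p}{p}$ and high frequencies in $\B{3/2}{2}$, then the solution
is global. It is bounded in these spaces and satisfies $L^1$-in-time estimates that
are uniform in $\lambda$.

This theorem has been extended to several dimensions and to more general systems in
\cite{CBD2,SXZ}. For the damped Euler system, Zhang, Sui and Li \cite{ZSL} treated
$1\le p<2$, and Crin-Barat and Song \cite{CBS} reached all $p\in[2,\infty[$ by
inserting intermediate frequency ranges. In these works the data are small and the
high frequencies are measured in $L^2$-based spaces.

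There is also a long tradition of studying one-dimensional damped systems in $C^1$,
along characteristics, following Lax \cite{Lax}. Global solutions with small slopes
are obtained for instance in \cite{Luskin,Sug}, and critical thresholds for
relaxation and damping models in \cite{LC,LL}. Tadmor and Wei \cite{TW} found an
exact threshold for the isothermal Euler--Poisson system. Bounds of $C^1$ type do not
give the time integrability that is the substance of the theorem in \cite{CBD1}.

Our aim is to determine exactly when that theorem holds. We allow the high
frequencies to lie in $\B{1+1/q}{q}$ for any $q$, and we answer two questions.
\begin{itemize}
\item \emph{Which data?} Those with $\sup(|u_0'|-v_0')<\lambda$, whatever their
size, and no others.
\item \emph{Which exponents?} The finite ones with $1/2\le p/q\le2$, and no others.
\end{itemize}

For large data the nonlinear terms cannot be absorbed by smallness. We use instead
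that, in the variables $(t-u/\lambda,\,x+v/\lambda)$, the density and the momentum
solve the \emph{linear} telegraph system. This gives the decay rate $t^{-1/2}$ for
$v$ and for the slopes. That rate just fails to be square integrable, and we recover
the missing logarithm from a heat equation satisfied by $e^u$. The effective velocity
$\lambda v+\dx u$ plays the same role as in \cite{CBD1}, where it was adapted from
Haspot \cite{Haspot}.

Section \ref{s:main} contains the statements. Section \ref{s:point} is about
pointwise bounds. The Besov estimates and the existence theorem are proved in Section
\ref{s:besov}, and the counterexamples are given in Section \ref{s:counter}. The
Appendix collects the tools from Littlewood--Paley theory.

\section{Main results}\label{s:main}

We use the conventions of \cite{CBD1}. Fix an even smooth function
$\chi:\R\to[0,1]$, supported in $]-4/3,4/3[$ and equal to $1$ on $[-3/4,3/4]$. Set
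$$\dot S_j\triangleq\chi(2^{-j}D),\qquad \ddj\triangleq\dot S_{j+1}-\dot S_j,\qquad
f_j\triangleq\ddj f,\qquad
\|f\|_{\B{\sigma}{r}}\triangleq\sum_{j\in\Z}2^{j\sigma}\|f_j\|_r,$$
where $\|\cdot\|_r$ is the norm of $L^r(\R)$. We denote by $\mathcal S'_h$ the set of
tempered distributions $f$ such that $\dot S_jf\to0$ uniformly as $j\to-\infty$. Fix
\emph{any} $k\in\Z$ and let $J\triangleq\lfloor\log_2\lambda\rfloor+k$. We write
$f^\ell\triangleq\dot S_{J+1}f$, $f^h\triangleq f-f^\ell$ and
$$\|f\|^\ell_{\B{\sigma}{r}}\triangleq\sum_{j\le J}2^{j\sigma}\|f_j\|_r,\qquad
\|f\|^h_{\B{\sigma}{r}}\triangleq\sum_{j\ge J}2^{j\sigma}\|f_j\|_r.$$
For $p,q\in[1,\infty]$, the hybrid space $\F_{p,q}$ consists of the
$f\in\mathcal S'_h$ such that
$$\|f\|_{\F_{p,q}}\triangleq\|f\|^\ell_{\B{1/p}{p}}
+\lambda^{-1}\|f\|^h_{\B{1+1/q}{q}}<\infty.$$
By Bernstein's inequality, $\F_{p,q}$ embeds in the space $C^1_b$ of bounded
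functions with a bounded continuous derivative, and it increases with $p$ and with
$q$. For a global solution $U=(u,v)$ with data $U_0=(u_0,v_0)$, we put
$X_0\triangleq\|U_0\|_{\F_{p,q}}$ and
\begin{multline*}
X_{p,q}\triangleq\sup_{t\ge0}\|U(t)\|_{\F_{p,q}}
+\int_0^\infty\Bigl(\lambda^{-1}\|u\|^\ell_{\B{2+1/p}{p}}
+\|\lambda v+\dx u\|^\ell_{\B{1/p}{p}}+\|U\|^h_{\B{1+1/q}{q}}\Bigr)dt\\
+\Bigl(\lambda\int_0^\infty\bigl(\|v\|^\ell_{\B{1/p}{p}}\bigr)^2dt\Bigr)^{1/2}.
\end{multline*}
If $q\le p$, removing the superscript $\ell$ from the norms of $\lambda v+\dx u$ and
$v$ gives an equivalent quantity. For $q=2\le p$, it is the one that is bounded in
\cite[Theorem 1.1]{CBD1}.

To data in $C^1_b$ we associate the three numbers
$$\delta\triangleq\inf_\R\Bigl(1+\frac{v_0'-|u_0'|}\lambda\Bigr),\qquad
M\triangleq\sup_\R(|u_0|+|v_0|),\qquad
M_1\triangleq\lambda^{-1}\sup_\R(|u_0'|+|v_0'|).$$
Note that $1-M_1\le\delta\le1$, and that $M+M_1\lesssim X_0$. We call the pair
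$(p,q)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
1\le p,q<\infty,\qquad p\le2q\quad\text{and}\quad q\le2p.
\end{equation}

\begin{Thm}\label{T1}
Let $(p,q)$ be admissible and $U_0\in\F_{p,q}$. Then $(TM_\lambda)$ has a unique
maximal solution $U\in\cC([0,T^*[;\F_{p,q})$, and the following holds.
\begin{enumerate}
\item If $\delta>0$, then $T^*=\infty$ and
\begin{equation}\label{eq:main}
X_{p,q}\le C\,(X_0+X_0^2).
\end{equation}
The constant $C$ depends only on $p$, $q$, $k$, a positive lower bound for $\delta$,
and upper bounds for $M$ and $M_1$. If $p=q$, the term $X_0^2$ may be omitted.
\item If $\delta=0$, then $T^*=\infty$ but $X_{p,q}=\infty$.
\item If $\delta<0$, then $\dx U$ is unbounded on $[0,T^*[\times\R$ and
\begin{equation}\label{eq:life}
\frac2\lambda\log\Bigl(1+\frac{e^{-M}}{|\delta|}\Bigr)\le T^*\le
\frac2\lambda\log\Bigl(1+\frac{e^{M}}{|\delta|}\Bigr)\cdotp
\end{equation}
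\end{enumerate}
\end{Thm}

\begin{Rmk}
If $X_0$ is small then $\delta\ge1/2$, and \eqref{eq:main} becomes
$X_{p,q}\lesssim X_0$. Taking $q=2$ thus gives back \cite[Theorem 1.1]{CBD1}, for
every choice of $k$.
\end{Rmk}

\begin{Rmk}
At the level of $C^1$ solutions, the alternative between $\delta\ge0$ and $\delta<0$
follows from a Riccati equation in the spirit of \cite{Lax,LL,TW}, and we claim no
priority for it. The main content of the theorem is that $\delta>0$ is enough for
\eqref{eq:main}. The argument is specific to $(TM_\lambda)$. We do not treat the
other pressure laws that are considered in \cite{CBD1}.
\end{Rmk}

For fixed data, the theorem identifies the critical amount of damping.

\begin{Cor}
Let $1\le p<\infty$, $U_0\in\B{1/p}{p}\cap\B{1+1/p}{p}$ and
$\lambda_c\triangleq\sup(|u_0'|-v_0')$. The solution of $(TM_\lambda)$ is global if
and only if $\lambda\ge\lambda_c$. Moreover,
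$\|v\|_{L^2(\R^+;\B{1/p}{p})}=O(\lambda^{-1/2})$ as $\lambda\to\infty$.
\end{Cor}
\begin{proof}
Apply Theorem \ref{T1} with $q=p$. We have $\delta=1-\lambda_c/\lambda$, and $X_0$,
$M$, $M_1$ stay bounded as $\lambda\to\infty$.
\end{proof}

Our second result shows that \eqref{eq:adm} is necessary, even for small data.

\begin{Thm}\label{T2}
Let $(p,q)\in[1,\infty]^2$ be non-admissible. There exist smooth data, arbitrarily
small in $\F_{p,q}$, whose classical solution is global and satisfies the following.
\begin{enumerate}
\item If $\max(p,q)>2\min(p,q)$, then $U(t)\notin\F_{p,q}$ for all small enough
$t>0$.
\item If $p=q=\infty$, then $X_{\infty,\infty}=\infty$.
\end{enumerate}
\end{Thm}

\begin{Rmk}
For $q=2$, the optimal range is thus $1\le p\le4$. There is no conflict with
\cite{CBS}, where the space is different. If $4<p<\infty$, data in $\F_{p,2}$ belong
to $\F_{p,p/2}$, so Theorem \ref{T1} still applies to them with the high-frequency
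exponent $p/2$. The examples of Section \ref{s:counter} show that this exponent
cannot be lowered.
\end{Rmk}

\section{Pointwise estimates}\label{s:point}

As in \cite{CBD1}, setting $U(t,x)=\wt U(\lambda t,\lambda x)$ reduces the proofs to
the case $\lambda=1$, $J=k$. This also replaces $\chi$ by $\chi(\mu\,\cdot)$ with
$\mu=\lambda2^{-\lfloor\log_2\lambda\rfloor}\in[1,2[$. The only effect is to divide
by $\mu$ all the frequencies that appear below, the constants being uniform in $\mu$.
We therefore write the proofs for $\lambda=\mu=1$. The system reads
\begin{equation}\label{eq:TM}
\dt U+v\dx U+\cL U=0\quad\text{with}\quad
\cL\triangleq\begin{pmatrix}0&\dx\\ \dx&1\end{pmatrix}.
\end{equation}
We shall use throughout the notation
$$z\triangleq v+\dx u,\qquad\omega(t)\triangleq(1+t)^{-1/2},\qquad
S(t)\triangleq e^{-t\cL}.$$

\subsection{The linear system}

\begin{Lem}\label{l:lin}
There exists an integer $J_1\ge\max(J,0)$, and constants $c,C>0$ depending only on
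$J$, such that the following holds for all $r\in[1,\infty]$ and $t\ge0$.
\begin{enumerate}
\item $S(t)$ is the convolution with a matrix of measures supported in $[-t,t]$,
whose total variations are at most $C$.
\item If $j\le J_1$, then $\|S(t)f_j\|_r\le Ce^{-c4^jt}\|f_j\|_r$.
\item Let $b$ be smooth and bounded, with $\dx b$ bounded. Let $V$ be a smooth
solution of $\dt V+b\dx V+\cL V=f$, locally bounded in time with values in $W^{1,r}$
and with spectrum in $\{|\xi|\ge2^{J_1}\}$. Then
$$\|V(t)\|_{W^{1,r}}\le Ce^{-t/4}\|\dx V(0)\|_r
+C\int_0^te^{-(t-t')/4}\bigl(\|\dx b\|_\infty\|\dx V\|_r+\|f\|_{W^{1,r}}\bigr)dt'.$$
\end{enumerate}
\end{Lem}

\begin{proof}
For $V=(V_1,V_2)$ and $f=(f_1,f_2)$, set $W_\pm=V_2\pm V_1$ and $f_\pm=f_2\pm f_1$.
The system in (3) becomes
\begin{equation}\label{eq:W}
\bigl(\dt+(b\pm1)\dx\bigr)W_\pm+\tfrac12W_\pm=-\tfrac12W_\mp+f_\pm.
\end{equation}
For $b=0$ and $f=0$, iterating Duhamel's formula in \eqref{eq:W} gives (1).

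To prove (3), we remove the coupling by adding a lower order term to the slopes. Such
corrections are classical for the damped $p$-system; see \cite{Sug2} for a recent
use. Let $Z_\pm\triangleq\dx W_\pm\pm\frac14W_\mp$. From \eqref{eq:W},
$$\bigl(\dt+(b\pm1)\dx\bigr)Z_\pm+\tfrac12Z_\pm
=\mp\tfrac18W_\pm-\dx b\,\dx W_\pm+\dx f_\pm\pm\tfrac14f_\mp.$$
Bernstein's inequality, summed over the dyadic blocks, gives
$\|W_\pm\|_r\le C2^{-J_1}\|\dx W_\pm\|_r$ with an absolute constant. So, for $J_1$
large enough, $\mathcal Z\triangleq\|Z_+\|_r+\|Z_-\|_r$ is equivalent to
$\|\dx V\|_r$ and to $\|V\|_{W^{1,r}}$, and $\|W_+\|_r+\|W_-\|_r\le2\mathcal Z$. The
$L^r$ estimate for transport equations yields
$$\mathcal Z(t)\le e^{-t/2}\mathcal Z(0)+\int_0^te^{-(t-t')/2}
\Bigl(\tfrac14\mathcal Z+C\|\dx b\|_\infty\|\dx V\|_r+C\|f\|_{W^{1,r}}\Bigr)dt',$$
and (3) follows from Gronwall's lemma.

Finally, the eigenvalues of the symbol $\cL(\xi)$ are
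$\mu_\pm=\frac12(1\pm\sqrt{1-4\xi^2})$. For $|\xi|\le1/3$, they are smooth and
distinct, with smooth eigenprojectors. There, $\mu_+\ge1/2$, $\mu_-\ge\xi^2$ and
$|\partial_\xi^n\mu_-|\lesssim|\xi|^{2-n}$ for $n\le2$. For
$1/3\le|\xi|\le2^{J_1+2}$, their real parts are bounded below by a positive constant,
and we represent $e^{-t\cL(\xi)}$ by Cauchy's formula. In both cases,
$$|\xi^n\partial^n_\xi e^{-t\cL(\xi)}|\le Ce^{-c\xi^2t},\qquad n=0,1,2.$$
Multiply $e^{-t\cL(\xi)}$ by a cut-off function of $2^{-j}\xi$, supported in an
annulus and equal to $1$ on the spectrum of $f_j$. The resulting kernel is bounded by
$Ce^{-c4^jt}2^j(1+4^jx^2)^{-1}$, which gives (2).
\end{proof}

\subsection{Estimates along characteristics}

We recall the classical local theory \cite{Douglis,LY}. For $U_0\in C^1_b$, System
\eqref{eq:TM} has a unique maximal $C^1$ solution on $[0,T^*[\times\R$ that is
bounded, together with its first derivatives, on $[0,T]\times\R$ for all $T<T^*$. If
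$T^*<\infty$, then $\|U(t)\|_{W^{1,\infty}}$ is unbounded. The solution is smooth if
$U_0$ is smooth, and compactly supported in $x$ if $U_0$ is compactly supported.

Let us introduce
$$d_\pm\triangleq\dt+(v\pm1)\dx,\qquad w_\pm\triangleq v\pm u,\qquad
\alpha_\pm\triangleq w_\pm+x\mp t,\qquad
A_\pm\triangleq\dx\alpha_\pm=1+\dx w_\pm.$$
Then \eqref{eq:TM} gives
\begin{equation}\label{eq:char}
d_\pm w_\pm=-v,\qquad d_\pm\alpha_\pm=0,\qquad d_\pm u=1-A_\mp,
\end{equation}
and $\delta$ is the infimum of $\min(A_+,A_-)$ at time $0$.

\begin{Lem}\label{l:lip}
Let $U_0\in C^1_b$. Then $|u|+|v|\le M$ on $[0,T^*[\times\R$. Furthermore:
\begin{enumerate}
\item If $\delta\ge0$, then $T^*=\infty$ and
$e^{-2M}\delta\le A_\pm\le e^{2M}(1+M_1)$. If $\delta=0$, then
$\inf_x\min(A_+,A_-)=0$ at all times.
\item If $\delta<0$, then \eqref{eq:life} holds.
\item There exist $T_1>0$ and $K_1$, depending only on upper bounds for $M$ and
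$M_1$, such that $T^*>T_1$ and $|\dx U|\le K_1$ on $[0,T_1]\times\R$.
\item If $\wt U$ is another solution, then
$\|(\wt U-U)(t)\|_\infty\le Ce^{Ct}\|\wt U_0-U_0\|_\infty$, where $C$ depends only on
a bound for $\dx U$ on $[0,t]\times\R$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $m(t)=\max_\pm\|w_\pm(t)\|_\infty=\sup_x(|u|+|v|)$. Since
$d_\pm w_\pm+\frac12w_\pm=-\frac12w_\mp$, we have
$e^{t/2}m(t)\le M+\frac12\int_0^te^{t'/2}m$. Hence $m\le M$.

Let $\Phi_\pm$ be the flow of $v\pm1$. Differentiating
$\alpha_\pm(t,\Phi_\pm(t,x))=\alpha_\pm(0,x)$ with respect to $x$ shows that $A_\pm$
is $C^1$ along the corresponding characteristics, and that
\begin{equation}\label{eq:A}
d_\pm A_\pm=-A_\pm\,\dx v.
\end{equation}
Fix a sign and a characteristic issued from $x$. Denote by $A(t)$ the value of
$A_\pm$ on it, and put
$$E(t)\triangleq\exp\tfrac12\bigl(t+u(t,\Phi_\pm(t,x))-u_0(x)\bigr),\quad
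\text{so that}\quad e^{-M}\le e^{-t/2}E(t)\le e^M.$$
As $A_++A_-=2+2\dx v$, the last relation in \eqref{eq:char} gives
$\dx v+\frac12(1+d_\pm u)=\frac12A_\pm$. Hence $(A/E)'=-\frac12E\,(A/E)^2$, that is,
\begin{equation}\label{eq:ric}
A(t)=\frac{A(0)E(t)}{1+\frac12A(0)\int_0^tE},
\end{equation}
and the denominator stays positive for $t<T^*$.

If $A(0)>0$, then $1/A(t)$ lies between $e^{-2M}$ and $e^{2M}$ times
$e^{-t/2}/A(0)+1-e^{-t/2}$. Therefore
$$e^{-2M}\min(1,A(0))\le A(t)\le e^{2M}\max(1,A(0)).$$
Together with $0\le A(t)\le A(0)e^{M+t/2}$ for $A(0)\ge0$, this proves (1).

If $A(0)<0$, the denominator in \eqref{eq:ric} lies between
$1-|A(0)|e^{M}(e^{t/2}-1)$ and $1-|A(0)|e^{-M}(e^{t/2}-1)$. The second expression
must be positive for $t<T^*$, which gives the upper bound in \eqref{eq:life}. The
first one gives the lower bound, by the continuation criterion. It also gives (3),
because $|A(0)|\le1+M_1$.

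Lastly, with $\wt d_\pm=\dt+(\wt v\pm1)\dx$, we have
$\wt d_\pm(\wt w_\pm-w_\pm)=-(\wt v-v)A_\pm$. This implies (4).
\end{proof}

\subsection{Reduction to the telegraph equation}

The change of variables in the next proof is of hodograph type. We have not found it
in the literature, although it may well be known.

\begin{Prop}\label{p:decay}
Let $U_0\in C^1_b$ be smooth, with $\delta>0$. There exists $K$, depending only on a
positive lower bound for $\delta$ and on upper bounds for $M$ and $M_1$, such that
for all $t\ge0$,
\begin{equation}\label{eq:H}
\|U(t)\|_\infty\le K,\qquad\|(v,\dx U)(t)\|_\infty\le K\omega(t),\qquad
\|z(t)\|_\infty\le K\omega^2(t).
\end{equation}
\end{Prop}

\begin{proof}
By Lemma \ref{l:lip}, the solution is global, and $U$, $A_\pm$ and $1/A_\pm$ are
bounded.

\smallbreak\noindent\emph{Step 1. New variables.}
Let
$$\Psi(t,x)=(\tau,y)\triangleq(t-u(t,x),\,x+v(t,x)),\quad\text{so that}\quad
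y\mp\tau=\alpha_\pm.$$
The differentials of $\alpha_\pm$ are $A_\pm(dx-(v\pm1)dt)$. They are independent, so
$\Psi$ is a local diffeomorphism. By \eqref{eq:char}, we have $d_\pm\tau=A_\mp>0$ and
$d_\pm y=\pm A_\mp$.

Let $\tau_*>M$ and $y_*\in\R$. Since $\alpha_+(0,\cdot)$ is an increasing bijection
of $\R$, the set $\{\alpha_+=y_*-\tau_*\}$ consists of exactly one characteristic of
$d_+$. Along it, $\tau$ increases strictly from a value $\le M$ to $+\infty$. So
$(\tau_*,y_*)$ has exactly one preimage. Hence $\Psi$ is a diffeomorphism from the
open set $\{t-u>M\}\subset\{t>0\}$ onto $\{\tau>M\}$, and
\begin{equation}\label{eq:dpm}
d_\pm=A_\mp(\partial_\tau\pm\partial_y).
\end{equation}
Define $R\triangleq e^u\circ\Psi^{-1}$ and $Q\triangleq(e^uv)\circ\Psi^{-1}$. Using
\eqref{eq:char}, we compute
$$d_\pm\bigl(e^u(1\pm v)\bigr)=\pm e^u\bigl(v\,d_\pm u+d_\pm w_\pm\bigr)
=\mp e^uvA_\mp.$$
Thus $(\partial_\tau\pm\partial_y)(R\pm Q)=\mp Q$, which means that
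\begin{equation}\label{eq:tele}
\partial_\tau R+\partial_yQ=0,\qquad\partial_\tau Q+\partial_yR+Q=0.
\end{equation}
Moreover, \eqref{eq:char} and \eqref{eq:dpm} give
\begin{equation}\label{eq:slopes}
\frac{(\partial_\tau\pm\partial_y)R}R=\frac{1-A_\mp}{A_\mp}
=-\frac{\dx w_\mp}{A_\mp}\cdotp
\end{equation}
So $\partial_yR$ and $\partial_yQ=-\partial_\tau R$ are bounded. At time
$\tau_0\triangleq M+1$, the pair $(R,Q)$ is thus bounded in $W^{1,\infty}$, and
$(R,Q)(\tau)=S(\tau-\tau_0)(R,Q)(\tau_0)$ for $\tau\ge\tau_0$.

\smallbreak\noindent\emph{Step 2. Decay in the new variables.}
By Lemma \ref{l:lin}(3), $({\rm Id}-\dot S_{J_1+1})(R,Q)$ decays exponentially in
$W^{1,\infty}$. Let $(R^\flat,Q^\flat)\triangleq\dot S_{J_1+1}(R,Q)$. By Lemma
\ref{l:lin}(2), for $n=1,2$ and $\tau\ge\tau_0$,
$$\|\partial_y^n(R^\flat,Q^\flat)(\tau)\|_\infty
\lesssim\sum_{j\le J_1}2^{jn}e^{-c4^j(\tau-\tau_0)}\lesssim\omega^n(\tau).$$
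The function $\zeta\triangleq Q^\flat+\partial_yR^\flat$ satisfies
$\partial_\tau\zeta+\zeta=-\partial_y^2Q^\flat$. Hence
$\|\zeta\|_\infty\lesssim\omega^2$, and $\partial_y\zeta$ obeys the same bound by
Bernstein's inequality. Writing $Q^\flat=\zeta-\partial_yR^\flat$ and using
\eqref{eq:tele}, we obtain
$$|Q|+|\partial_yR|\lesssim\omega(\tau),\qquad
|\partial_\tau R|+|\partial_\tau Q|+|\partial_yQ|\lesssim\omega^2(\tau).$$

\smallbreak\noindent\emph{Step 3. Back to $(t,x)$.}
If $t\ge2M+1$, then $\tau\ge\tau_0$ and $|\tau-t|\le M$. The bounds for $v=Q/R$ and
$\dx U$ follow from Step 2 and \eqref{eq:slopes}. Next, $2z=-(d_++d_-)v$, so
\eqref{eq:dpm} gives $|z|\lesssim|\nabla Q|+|Q||\nabla R|\lesssim\omega^2$. For
$t\le2M+1$, the bounds \eqref{eq:H} follow from Lemma \ref{l:lip}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s:besov}

For $1\le r<\infty$, we introduce the functions of time
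$$L_r\triangleq\|U\|^\ell_{\B{1/r}{r}},\qquad
G_r\triangleq\|U\|^\ell_{\B{2+1/r}{r}}+\|z\|^\ell_{\B{1/r}{r}},\qquad
H_r\triangleq\|U\|^h_{\B{1+1/r}{r}},$$
as well as $N_r\triangleq L_r+H_r$ and $D_r\triangleq G_r+H_r$. A tilde, as in
$\wt L_r(t)$, means that each $\|U_j\|_r$ is replaced by its supremum over $[0,t]$.
Clearly $G_r\lesssim L_r$ and $D_r\lesssim N_r$. By H\"older's inequality and the
relation $v=z-\dx u$,
\begin{align}
\|U\|^\ell_{\B{\theta+1/r}{r}}&\le L_r^{1-\theta/2}G_r^{\theta/2},
&&0\le\theta\le2,\label{eq:I1}\\
\|v\|^\ell_{\B{\theta+1/r}{r}}&\lesssim L_r^{(1-\theta)/2}G_r^{(1+\theta)/2},
&&0\le\theta\le1.\label{eq:I2}
\end{align}
The key to the theorem is the following a priori estimate.

\begin{Prop}\label{p:apriori}
Let $(p,q)$ be admissible. Let $U$ be a smooth solution of \eqref{eq:TM} on
$[0,T]\times\R$, compactly supported in $x$ and satisfying \eqref{eq:H} on $[0,T]$.
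Then
\begin{equation}\label{eq:apriori}
\wt L_p(T)+\wt H_q(T)+\int_0^T(G_p+H_q)\le C(X_0+X_0^2),
\end{equation}
where $C=C(p,q,J,K)$, and $X_0^2$ may be omitted if $p=q$. In addition,
$\|\dt U_j\|_p$ for $j\le J$, and $\|\dt U_j\|_q$ for $j\ge J$, are bounded on
$[0,T]$ in terms of $j,p,q,J,K$ and an upper bound for $X_0$.
\end{Prop}

The proof takes up the next four subsections. There, all the norms under
consideration are finite, and the implicit constants depend only on $p,q,J,K$.

\subsection{Low and high frequency estimates}

Set
$$\cC_r\triangleq\sum_{j\ge J}2^{j(1+1/r)}\|[v,\ddj]\dx U\|_r.$$
We claim that for $r\in\{p,q\}$ and $t\in[0,T]$,
\begin{align}
\wt L_r(t)+\int_0^tG_r&\lesssim L_r(0)+\int_0^t\|v\dx U\|^\ell_{\B{1/r}{r}},
\label{eq:low}\\
\wt H_r(t)+\int_0^tH_r&\lesssim H_r(0)+\int_0^t(\omega H_r+\cC_r).\label{eq:high}
\end{align}
For $j\le J_1$, Duhamel's formula and Lemma \ref{l:lin}(2) give
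\begin{equation}\label{eq:block}
\sup_{[0,t]}\|U_j\|_r+4^j\int_0^t\|U_j\|_r
\lesssim\|U_j(0)\|_r+\int_0^t\|\ddj(v\dx U)\|_r.
\end{equation}
Since $\dt z+z=-\dx^2v-v\dx v-\dx(v\dx u)$, the right-hand side of \eqref{eq:block}
also controls $\int_0^t\|z_j\|_r$. Summing over $j\le J$ yields \eqref{eq:low}.

For $j\ge J$, let us show that
\begin{equation}\label{eq:block2}
\sup_{[0,t]}\|U_j\|_r+\int_0^t\|U_j\|_r
\lesssim\|U_j(0)\|_r+\int_0^t\bigl(\omega\|U_j\|_r+\|[v,\ddj]\dx U\|_r\bigr).
\end{equation}
If $j\le J_1$, this follows from \eqref{eq:block}, because
$\|v\dx U_j\|_r\lesssim\omega\|U_j\|_r$. If $j>J_1$, we write
$$\dt U_j+\dot S_jv\,\dx U_j+\cL U_j=\cR_j
\triangleq[v,\ddj]\dx U-(v-\dot S_jv)\dx U_j.$$
The left-hand side shows that $\cR_j$ has spectrum in a ball of radius $C2^j$. As
$\|v-\dot S_jv\|_\infty\lesssim2^{-j}\omega$, we get
$$\|\cR_j\|_{W^{1,r}}\lesssim2^j\bigl(\|[v,\ddj]\dx U\|_r+\omega\|U_j\|_r\bigr),$$
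and \eqref{eq:block2} follows from Lemma \ref{l:lin}(3). Summing over $j\ge J$ gives
\eqref{eq:high}.

\subsection{The case $p=q$}\label{ss:diag}

Let $r\in\{p,q\}$ and $s=1/r$. We shall prove that
\begin{equation}\label{eq:diag}
\wt N_r(T)+\int_0^TD_r\lesssim N_r(0).
\end{equation}
We have $\|z\|_{\B{s}{r}}+\|v\|_{\B{s+1}{r}}\lesssim D_r$, and therefore
$\|v\|_{\B{s}{r}}\lesssim D_r+\|u\|_{\B{s+1}{r}}$. By \eqref{eq:prod}, \eqref{eq:com}
and \eqref{eq:H},
\begin{equation}\label{eq:NL1}
\|v\dx U\|_{\B{s}{r}}+\cC_r
\lesssim\omega\bigl(\|v\|_{\B{s}{r}}+\|U\|_{\B{s+1}{r}}\bigr)
\lesssim\omega D_r+\omega\|u\|_{\B{s+1}{r}}.
\end{equation}
Interpolating the last term between $N_r$ and $D_r$ would produce $\omega^2N_r$, and
$\omega^2$ is not integrable. We use instead the unknown $a\triangleq e^u-1$. Since
$\dt a=-\dx(e^uv)$ and $e^uv=e^uz-\dx a$, it satisfies
$$\dt a-\dx^2a=-\dx(e^uz).$$
By the localized heat estimate \cite[Lemma 2.4]{BCD}, for all $j\in\Z$,
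$$\|a_j(t)\|_r\lesssim e^{-c4^jt}\|a_j(0)\|_r
+2^j\int_0^te^{-c4^j(t-t')}\|\ddj(e^uz)(t')\|_r\,dt'.$$
Now, $\omega(t)\le t^{-1/2}$ and $\omega$ is decreasing, so that
$$\int_0^\infty\omega(t)\,2^je^{-c4^jt}\,dt\lesssim1\qquad\text{and}\qquad
\int_{t'}^\infty\omega(t)\,4^je^{-c4^j(t-t')}\,dt\lesssim\omega(t').$$
Multiplying the bound for $a_j$ by $2^{j(s+1)}\omega(t)$, integrating in time and
summing over $j$, we find
$$\int_0^t\omega\|a\|_{\B{s+1}{r}}
\lesssim\|a(0)\|_{\B{s}{r}}+\int_0^t\omega\|e^uz\|_{\B{s}{r}}.$$
As $|u|\le K$, the composition estimate \eqref{eq:comp} gives
$\|u\|_{\B{s+1}{r}}\lesssim\|a\|_{\B{s+1}{r}}$ and
$\|a\|_{\B{s}{r}}\lesssim\|u\|_{\B{s}{r}}\lesssim N_r$. Moreover, by \eqref{eq:prod}
and \eqref{eq:H},
$$\|e^uz\|_{\B{s}{r}}\lesssim\|z\|_{\B{s}{r}}+\|z\|_\infty\|a\|_{\B{s}{r}}
\lesssim D_r+\omega^2N_r.$$
Combining these bounds with \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:NL1}, we
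arrive at
$$\wt N_r(t)+\int_0^tD_r\lesssim N_r(0)+\int_0^t(\omega D_r+\omega^3N_r).$$
Lemma \ref{l:gron} now gives \eqref{eq:diag}.

\subsection{The case $q<p\le2q$}

Here $N_p(0)\lesssim X_0$. So \eqref{eq:diag} with $r=p$ controls the low
frequencies, and gives
\begin{equation}\label{eq:quad}
\int_0^TN_pD_p\lesssim X_0^2.
\end{equation}
We have to bound $\cC_q$. If $j\ge J+3$, the right-hand side of \eqref{eq:com} only
involves blocks of index $\ge J$. These values of $j$ thus contribute at most
$C\omega H_q$. For $J\le j\le J+2$, we use the decomposition
$$[v,\ddj]\dx U=[v,\ddj]\dx U^h+[v^h,\ddj]\dx U^\ell+[v^\ell,\ddj]\dx U^\ell.$$
The first two terms are bounded in $L^q$ by
$C\|v\|_\infty\|\dx U^h\|_q+C\|v^h\|_q\|\dx U\|_\infty\lesssim\omega H_q$. By
\eqref{eq:com0}, the third one is bounded by
$C\|\dx v^\ell\|_{2q}\|\dx U^\ell\|_{2q}$. Since $p\le2q$ and
$1-\frac1{2q}\ge\frac12$, Bernstein's inequality gives
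$$\|\dx f^\ell\|_{2q}\lesssim\|f\|^\ell_{\B{1+1/p-1/(2q)}{p}}
\lesssim\|f\|^\ell_{\B{1/2+1/p}{p}}.$$
Using \eqref{eq:I1} and \eqref{eq:I2} with $\theta=1/2$, we get
$$\|\dx v^\ell\|_{2q}\|\dx U^\ell\|_{2q}
\lesssim L_p^{1/4}G_p^{3/4}\,L_p^{3/4}G_p^{1/4}\le N_pD_p.$$
Consequently,
\begin{equation}\label{eq:NL2}
\cC_q\lesssim\omega H_q+N_pD_p.
\end{equation}
Then \eqref{eq:high}, \eqref{eq:quad} and Lemma \ref{l:gron} give
$\wt H_q(T)+\int_0^TH_q\lesssim X_0+X_0^2$.

\subsection{The case $p<q\le2p$}

Now $N_q(0)\lesssim X_0$. So \eqref{eq:diag} with $r=q$ controls the high
frequencies, and gives $\int_0^TN_qD_q\lesssim X_0^2$. We have to bound the low
frequencies of
\begin{equation}\label{eq:split}
v\dx U=z^\ell\dx U^\ell-\dx u^\ell\,\dx U^\ell
+\bigl(v^h\dx U-\dx v^\ell\,U^h\bigr)+\dx(v^\ell U^h).
\end{equation}
For the first term, \eqref{eq:prod}, \eqref{eq:H} and \eqref{eq:I1} give
$$\|z^\ell\dx U^\ell\|_{\B{1/p}{p}}\lesssim\omega^2\sqrt{L_pG_p}+\omega G_p
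\lesssim\omega G_p+\omega^3L_p.$$
For the second one, let $\theta=1/(2p)$. Since $q\le2p$, \eqref{eq:prod}, Bernstein's
inequality and \eqref{eq:I1} give
$$\|\dx u^\ell\,\dx U^\ell\|_{\B{1/p}{p}}
\lesssim\|\dx U^\ell\|_{2p}\|\dx U^\ell\|_{\B{1/p}{2p}}
\lesssim\|U\|^\ell_{\B{1-\theta+1/q}{q}}\|U\|^\ell_{\B{1+\theta+1/q}{q}}
\le L_qG_q.$$
Bernstein's inequality also gives $\|\dx U\|_{2p}\lesssim N_q$ and
$\|U^h\|_{2p}\lesssim H_q$. So the third term of \eqref{eq:split} is bounded in $L^p$
by $CN_qD_q$. This suffices, because $\sum_{j\le J}2^{j/p}<\infty$. For the last
term, we write
$$\ddj\dx(v^\ell U^h)=[\dx\ddj,v^\ell]U^h+v^\ell\,\dx\ddj U^h.$$
By \eqref{eq:com0}, the commutator is bounded in $L^p$ by
$C\|\dx v^\ell\|_{2p}\|U^h\|_{2p}\lesssim N_qD_q$, uniformly in $j$. The other term
vanishes for $j<J$. For $j=J$, it is bounded in $L^p$ by
$C\omega\|U_J\|_p\lesssim\omega G_p$. Altogether,
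\begin{equation}\label{eq:NL3}
\|v\dx U\|^\ell_{\B{1/p}{p}}\lesssim\omega G_p+\omega^3L_p+N_qD_q.
\end{equation}
Then \eqref{eq:low} and Lemma \ref{l:gron} give
$\wt L_p(T)+\int_0^TG_p\lesssim X_0+X_0^2$.

\smallbreak
This proves \eqref{eq:apriori} in all cases. The last assertion of Proposition
\ref{p:apriori} follows from
$$\dt U_j+\cL U_j=-\ddj(v\dx U)=[v,\ddj]\dx U-v\dx U_j,$$
since \eqref{eq:NL1}, \eqref{eq:NL2} and \eqref{eq:NL3} bound
$\|v\dx U\|^\ell_{\B{1/p}{p}}$ and $\cC_q$ at each time. \qed

\subsection{Existence, uniqueness and conclusion}

Let $U_0\in\F_{p,q}$, and let $U$ be the maximal classical solution, with lifespan
$T^*$. Any solution in $\cC([0,T];\F_{p,q})$ belongs to $\cC([0,T];C_b^1)$, hence is
classical and coincides with $U$. This gives uniqueness.

By Lemma \ref{l:dense}, there exist $U_0^n\in C_c^\infty$ that tend to $U_0$ in
$\F_{p,q}$, and thus in $C^1_b$. Denote by $U^n$ the corresponding solutions.

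\subsubsection*{First step. The case $\delta>0$}
For large $n$, the number $\delta$ associated with $U_0^n$ is at least $\delta/2$. By
Proposition \ref{p:decay}, the $U^n$ are global and satisfy \eqref{eq:H} with a
common constant $K$. So they satisfy \eqref{eq:apriori} uniformly in $n$ and $T$. By
Lemma \ref{l:lip}(4), $U^n\to U$ uniformly on $[0,T]\times\R$ for every $T$. In
particular, $U(t)$ vanishes at infinity, hence belongs to $\mathcal S'_h$.

Fatou's lemma shows that $U$ satisfies \eqref{eq:apriori}. It also shows that each
block $U_j$ is Lipschitz in time, with values in $L^p$ if $j\le J$ and in $L^q$ if
$j\ge J$. As $\wt L_p$ and $\wt H_q$ are finite, we conclude that
$U\in\cC(\R^+;\F_{p,q})$. The $L^2$-in-time term of $X_{p,q}$ is controlled by
\eqref{eq:I2} with $\theta=0$. This proves \eqref{eq:main}.

\subsubsection*{Second step. Regularity up to $T^*$ for arbitrary $\delta$}
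By Lemma \ref{l:lip}(3), the $U^n$ satisfy \eqref{eq:H} with a common constant on an
interval $[0,T_1]$, where $T_1$ depends only on a bound for
$\|U_0\|_{W^{1,\infty}}$. The argument of the first step gives
$U\in\cC([0,T_1];\F_{p,q})$. For $T<T^*$, the norm $\|U(t)\|_{W^{1,\infty}}$ is
bounded on $[0,T]$, so finitely many repetitions give $U\in\cC([0,T];\F_{p,q})$.
Thus $T^*$ is also the lifespan in $\F_{p,q}$, and assertion (3) of the theorem
follows from Lemma \ref{l:lip}.

\subsubsection*{Last step. The case $\delta=0$}
By Lemma \ref{l:lip}(1), the solution is global and
$\max_\pm\|\dx w_\pm(t)\|_\infty\ge1$ for all $t$. On the other hand,
$$\|\dx U\|_\infty\lesssim\|v\|^\ell_{\B{1/p}{p}}+\|z\|^\ell_{\B{1/p}{p}}+H_q.$$
If $X_{p,q}$ were finite, the right-hand side would belong to
$L^2(\R^+)+L^1(\R^+)$, and could not be bounded below by a positive constant. Hence
$X_{p,q}=\infty$. \qed

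\section{Proof of Theorem \ref{T2}}\label{s:counter}

\subsection{Exponents that are too far apart}

Let $r\triangleq\min(p,q)$ and assume that $\max(p,q)>2r$. We use slowly decaying
wave packets whose quadratic interaction falls in the block $J$. Set
$$\phi(x)\triangleq(1+x^2)^{-1/(4r)}\qquad\text{and}\qquad
\cW\triangleq\bigcap_{n\ge0}W^{n,1}(\R).$$
Then $\phi\in L^m$ if and only if $m>2r$, and $\phi'$ and $(\phi^2)'$ belong to
$\cW$. The space $\cW$ is contained in all the spaces $L^m$ and $\F_{p,q}$. It is
stable under differentiation, convolution with finite measures, and multiplication by
functions whose derivatives of all orders are bounded. If $\nu$ is a finite measure
with finite first moment and $f$ is a trigonometric polynomial, then for $i=1,2$,
\begin{equation}\label{eq:mod}
\nu*(\phi^if)-\phi^i\,(\nu*f)
=\int\bigl(\phi^i(\cdot-y)-\phi^i\bigr)f(\cdot-y)\,d\nu(y)\in\cW,
\end{equation}
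because $\|\phi^i(\cdot-y)-\phi^i\|_{W^{n,1}}\le C_n|y|$. The resulting bounds will
be uniform for $t\in[0,1]$ in all the applications below.

\subsubsection*{Step 1. The data}
We take $U_0=\eps(0,\phi P)$, where $\xi_0\triangleq2^J$ and
$$P(x)\triangleq\begin{cases}
\cos(\frac34\xi_0x)&\text{if }p>2q,\\
\cos(6\xi_0x)+\cos(\frac{15}2\xi_0x)&\text{if }q>2p.\end{cases}$$
In both cases, $\ddJ P=0$, and $\ddJ(P^2)$ is a nonzero multiple of
$\cos(\frac32\xi_0x)$. By \eqref{eq:mod}, $\ddJ U_0\in\cW$.

Let us check that $U_0\in\F_{p,q}$. As $U_0$ vanishes at infinity, it lies in
$\mathcal S'_h$. If $p>2q$, then $\dot S_JP=P$, so that
$({\rm Id}-\dot S_J)U_0\in\cW$. This controls the blocks $j>J$. The low frequencies
are controlled because $U_0\in L^m$ for some finite $m\in\,]2r,p]$. If $q>2p$, then
$\dot S_{J+2}P=0$, so that $\dot S_{J+2}U_0\in\cW$. This controls the blocks
$j\le J$. The high frequencies are controlled because $U_0\in W^{3,q}$.

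For small $\eps>0$, the data are as small as we wish in $\F_{p,q}$, and $\delta>0$.
So the classical solution is global.

\subsubsection*{Step 2. Expansion of the solution}
By \eqref{eq:char} and \eqref{eq:A}, we have $d_\pm w_\pm=-v$ and
$d_\pm\dx w_\pm=-A_\pm\dx v$. The $A_\pm$ and the characteristic speeds are bounded.
We apply Gronwall's lemma in backward cones, and use that $\phi(x-y)\lesssim\phi(x)$
for bounded $y$. This gives
$$|U|+|\dx U|\lesssim\phi\quad\text{on }[0,1]\times\R.$$
By Lemma \ref{l:lin}(1), $\bar U=(\bar u,\bar v)\triangleq S(t)U_0$ obeys the same
bound. Duhamel's formula
\begin{equation}\label{eq:duh}
U(t)=\bar U(t)-\int_0^tS(t-t')(v\dx U)(t')\,dt'
\end{equation}
then gives $|U-\bar U|\lesssim\phi^2$. Now,
$$v\dx U-\bar v\dx\bar U=(v-\bar v)\dx U-\dx\bar v\,(U-\bar U)
+\dx\bigl(\bar v(U-\bar U)\bigr).$$
Since $\phi^3\in L^r$, it follows that $\ddJ(v\dx U-\bar v\dx\bar U)$ is bounded in
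$L^r$ for $t\in[0,1]$.

Let $\Pi(t)=(\Pi_1,\Pi_2)(t)\triangleq S(t)(0,P)$. This is a trigonometric polynomial
in $x$, with the same period as $P$. By \eqref{eq:mod}, we have modulo $\cW$,
$$\bar U\equiv\eps\phi\,\Pi\qquad\text{and}\qquad
\bar v\dx\bar U\equiv\eps^2\phi^2\,\Pi_2\dx\Pi.$$
Apply $\ddJ$ to \eqref{eq:duh}. Using $\ddJ\bar U(t)\in\cW$ and \eqref{eq:mod} once
more, we obtain
$$\ddJ U(t)+\eps^2\phi^2\,\Gamma(t)\in L^r\quad\text{with}\quad
\Gamma(t)\triangleq\int_0^tS(t-t')\ddJ(\Pi_2\dx\Pi)(t')\,dt'.$$

\subsubsection*{Step 3. Conclusion}
As $t\to0$, $\Gamma(t)/t$ tends to $(0,\frac12\dx\ddJ(P^2))\ne0$. So, for small
$t>0$, $\Gamma(t)$ is a nonzero continuous periodic function. Since
$\phi^{2r}=(1+x^2)^{-1/2}$, the function $\phi^2\Gamma(t)$ is not in $L^r$. Hence
$\ddJ U(t)\notin L^r$, and $U(t)\notin\F_{p,q}$. \qed

\begin{Rmk}
The overlap between the low and high frequency norms is not the cause of this
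failure. The first example still works if the block $J$ is counted only as a high
frequency, and the second one if it is counted only as a low frequency.
\end{Rmk}

\subsection{The endpoint $p=q=\infty$}

Let $\phi$ now be a smooth function equal to $0$ for $x\le0$ and to $1$ for $x\ge1$.
Take $u_0=\eps\phi(x)\cos x$ and $v_0=0$. The function $u_0$ has a bounded primitive
and bounded derivatives of all orders, so $U_0\in\F_{\infty,\infty}$. For small
$\eps>0$, we have $\delta>0$, and Proposition \ref{p:decay} applies.

Suppose that $X_{\infty,\infty}<\infty$. As $(\dt+1)v=-\dx(u+v^2/2)$, we have
$v(t)\in\mathcal S'_h$, and therefore $\|v\|_\infty\le\|v\|_{\B{0}{\infty}}$. The
definition of $X_{\infty,\infty}$ and interpolation show that $\|\dx v\|_\infty$ is
in $L^1(\R^+)$, and that $\|v\|_\infty$ and $\|\dx u\|_\infty$ are in $L^2(\R^+)$.
Hence $\dt u=-\dx v-v\dx u$ belongs to $L^1(\R^+;L^\infty)$, and $u(t)$ converges
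uniformly as $t\to\infty$. By \eqref{eq:H}, the limit is a constant $u_\infty$.

On the other hand, $\dt e^u+\dx(e^uv)=0$ with a bounded flux. So the two mean values
$$\lim_{n\to\infty}\frac1n\int_{-n}^0e^{u(t,x)}dx\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1n\int_0^ne^{u(t,x)}dx$$
do not depend on $t$, and both must equal $e^{u_\infty}$. But at $t=0$, they are
equal to $1$ and to $\frac1{2\pi}\int_0^{2\pi}e^{\eps\cos x}dx>1$. This is a
contradiction. \qed

\appendix
\section{}

We first record the product, commutator and composition estimates that were used
above. They are variants of results in \cite[Chap.~2]{BCD}.

\begin{Lem}
Let $f,g$ be real-valued Schwartz functions, $\sigma>0$, and
$r,r_1,r_2\in[1,\infty]$ with $1/r=1/r_1+1/r_2$. Then
\begin{align}
\|fg\|_{\B{\sigma}{r}}&\lesssim\|f\|_{r_1}\|g\|_{\B{\sigma}{r_2}}
+\|g\|_{r_1}\|f\|_{\B{\sigma}{r_2}},\label{eq:prod}\\
2^j\|[f,\ddj]g\|_r+\|[f,\dx\ddj]g\|_r&\lesssim\|f'\|_{r_1}\|g\|_{r_2},
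\label{eq:com0}\\
\|[f,\ddj]g'\|_r&\lesssim\|f'\|_\infty\sum_{|i-j|\le2}\|g_i\|_r
+\|g'\|_\infty\sum_{i\ge j-3}\|f_i\|_r.\label{eq:com}
\end{align}
Inequality \eqref{eq:com0} holds for any $g\in L^{r_2}$. If $\Theta$ is smooth and
$\Theta(0)=0$, then
\begin{equation}\label{eq:comp}
\|\Theta(f)\|_{\B{\sigma}{r}}\le C(\Theta,\|f\|_\infty)\,\|f\|_{\B{\sigma}{r}}.
\end{equation}
\end{Lem}

\begin{proof}
Since $\ddj(\dot S_{j-3}f\,\dot S_{j-3}g)=0$, we have
$$\|\ddj(fg)\|_r\lesssim\sum_{i\ge j-3}
\bigl(\|f\|_{r_1}\|g_i\|_{r_2}+\|g\|_{r_1}\|f_i\|_{r_2}\bigr),$$
which gives \eqref{eq:prod}. The commutator of $f$ with the convolution by a kernel
$\kappa$ maps $g$ to $\int\kappa(y)(f-f(\cdot-y))g(\cdot-y)\,dy$. The $L^r$ norm of
this function is at most $\|y\kappa\|_1\|f'\|_{r_1}\|g\|_{r_2}$, whence
\eqref{eq:com0}. To get \eqref{eq:com}, write
$$[f,\ddj]g'=(f-\dot S_{j-3}f)g_j'+\sum_{|i-j|\le2}[\dot S_{j-3}f,\ddj]g_i'
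-\ddj\bigl((f-\dot S_{j-3}f)g'\bigr),$$
and use $\|f-\dot S_{j-3}f\|_\infty\lesssim2^{-j}\|f'\|_\infty$ and \eqref{eq:com0}.
Finally, \eqref{eq:comp} is \cite[Theorem 2.61]{BCD}.
\end{proof}

The next lemma replaces the smallness argument in Section \ref{s:besov}.

\begin{Lem}\label{l:gron}
Let $\cD,\cN,\wt\cN$ be bounded nonnegative measurable functions on $[0,T]$, with
$\cD\le C_0\cN$ and $\cN\le\wt\cN$. Assume that, for some constant $Y$ and all
$t\in[0,T]$,
$$\wt\cN(t)+\int_0^t\cD\le C_0Y+C_0\int_0^t(\omega\cD+\omega^3\cN).$$
Then $\wt\cN(T)+\int_0^T\cD\le CY$, where $C$ depends only on $C_0$.
\end{Lem}

\begin{proof}
For $\eta>0$, we have $\omega\le\eta+\eta^{-2}\omega^3$, and thus
$\omega\cD\le\eta\cD+C_0\eta^{-2}\omega^3\cN$. Take $\eta=1/(2C_0)$ and apply
Gronwall's lemma, using that $\omega^3\in L^1(\R^+)$.
\end{proof}

The last result justifies the approximation of the data.

\begin{Lem}\label{l:dense}
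If $1\le p,q<\infty$, then $C_c^\infty(\R)$ is dense in $\F_{p,q}$.
\end{Lem}

\begin{proof}
For $f\in\F_{p,q}$, we have $(\dot S_n-\dot S_{-n})f\to f$ in $\F_{p,q}$. So we may
assume that $f$ has spectrum in an annulus. Then $f=\psi'$, where $\psi$ has the same
spectrum and lies in $L^r$, $r=\max(p,q)$, together with all its derivatives. Set
$\chi_n\triangleq\chi(\cdot/n)$ and $g_n\triangleq(\chi_n\psi)'\in C_c^\infty$.

Let $m\in\{p,q\}$, and define $\sigma\in\,]1,\infty]$ by $1/m=1/r+1/\sigma$. Every
derivative of $\chi_n$ of positive order tends to $0$ in $L^\sigma$. Hence, for
$i\in\{0,3\}$, we have $g_n^{(i)}=(\chi_n\psi^{(i)})'+e_n$ with $\|e_n\|_m\to0$.
Therefore
$$\ddj(g_n-f)^{(i)}=(\chi_n-1)f_j^{(i)}+[\dx\ddj,\chi_n]\psi^{(i)}+\ddj e_n.$$
By \eqref{eq:com0}, the last two terms tend to $0$ in $L^m$, uniformly in $j$. The
first one vanishes except for finitely many $j$, and tends to $0$ in $L^m$ whenever
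$f_j\in L^m$. Taking $(m,i)=(p,0)$ for $j\le J$ and $(m,i)=(q,3)$ for $j\ge J$, we
get
$$\sup_{j\le J}\|\ddj(g_n-f)\|_p+\sup_{j\ge J}2^{3j}\|\ddj(g_n-f)\|_q
\longrightarrow0.$$
As $1/p>0$ and $1+1/q<3$, this implies that $g_n\to f$ in $\F_{p,q}$.
\end{proof}

\end{document}
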